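# Dispersion on regular trees by Cauchy's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari and Sabri found the $t^{-3/2}$ asymptotics of the Schrödinger kernel on a regular metric tree with the same symmetric potential on every edge and the same $\delta$-coupling at every vertex. We give a short proof. The integral over the $n$-th spectral band is moved to the other three sides of a rectangle of height comparable to $n$. This needs only a sup-norm bound on one holomorphic amplitude, and no stationary phase. It also improves the uniform remainder $O(t^{-2})$ to $O(t^{-5/2})$, with exponential decay in the distance. The same lemma gives the theorem for the discrete tree.

## 1. Introduction

### Setting

Fix an integer $q\ge2$. Let $A$ be the adjacency operator of the $(q+1)$-regular tree, let $m(v,v')$ be the graph distance, and put $J=[-2\sqrt q,2\sqrt q]$. Giving every edge length $L$ produces a metric tree $\mathbf T$, with distance $d$.

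Let $\alpha\in\mathbb R$, and let $W\in L^2(0,L)$ be real with $W(L-\xi)=W(\xi)$. The self-adjoint operator $H$ on $L^2(\mathbf T)$ acts as $-f''+Wf$ on each edge. Its domain consists of the continuous functions in $\bigoplus_e H^2(0,L)$ whose outgoing derivatives at each vertex $v$ sum to $\alpha f(v)$.

Let $C_z,S_z$ solve $-\psi''+W\psi=z\psi$ on $[0,L]$, with $C_z(0)=S_z'(0)=1$ and $C_z'(0)=S_z(0)=0$. Put
$$c(z)=C_z(L),\qquad s(z)=S_z(L),\qquad w(z)=(q+1)c(z)+\alpha s(z).$$
The absolutely continuous spectrum of $H$ is $\Sigma=\{\lambda\in\mathbb R:w(\lambda)\in J\}$. It is a union of bands $I_n=[a_n,b_n]$, $n\ge1$, listed in increasing order. These facts are due to Carlson [3] and are reproved below.

Let $G^z(x,y)$ be the kernel of $(H-z)^{-1}$, and let $o$ be any vertex. For $\lambda\in\Sigma$ put
$$\Phi(\lambda,x,y)=\frac{\operatorname{Im}G^{\lambda+i0}(x,y)}{\operatorname{Im}G^{\lambda+i0}(o,o)},\qquad \Theta(\lambda,x,y)=|w'(\lambda)|^{1/2}\,|s(\lambda)|\,\Phi(\lambda,x,y).$$
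At the band edges, $\Phi$ is defined by continuity.

Fix any $r\in(q^{-1/2},1)$. Unless stated otherwise, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $q,L,W,\alpha,r$.

### Results

**Theorem 1 (metric tree).** *For $t>0$, the operator $e^{itH}\mathbf 1_{ac}(H)$ acts on $L^1\cap L^2$ by a kernel $K_t$ that satisfies, for all $x,y\in\mathbf T$,*
$$K_t(x,y)=\frac{i\,q^{1/4}(q+1)}{2\sqrt\pi\,(q-1)^2\,t^{3/2}}\sum_{n\ge1}\Big[e^{i\pi/4}e^{ita_n}\Theta(a_n,x,y)-e^{-i\pi/4}e^{itb_n}\Theta(b_n,x,y)\Big]+O\Big(\frac{r^{d(x,y)/L}}{t^{5/2}}\Big).\tag{1}$$
*The $n$-th term of the series is $O(n^{-3/2}r^{d(x,y)/L})$. In particular,*
$$\|e^{itH}\mathbf 1_{ac}(H)f\|_\infty\lesssim t^{-3/2}\|f\|_1\qquad(t\ge1,\ f\in L^1\cap L^2).$$

**Theorem 2 (discrete tree).** *For $t>0$ and all vertices $v,v'$, with $m=m(v,v')$,*
$$e^{itA}(v,v')=\frac{q^{\frac14-\frac m2}\big(2+(m+1)(q-1)\big)}{\sqrt\pi\,(q-1)^2\,t^{3/2}}\,\chi_m(t)+O(r^mt^{-5/2}).$$
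*Here $\chi_m(t)=\sin(2\sqrt q\,t-\frac\pi4)$ for even $m$, and $\chi_m(t)=-i\sin(2\sqrt q\,t+\frac\pi4)$ for odd $m$. In particular, $\|e^{itA}\|_{\ell^1\to\ell^\infty}\lesssim t^{-3/2}$ for $t\ge1$.*

### Previous results

With the uniform remainder $O(t^{-2})$, these are Theorems 1.2 and 1.1 of Ammari and Sabri [1]. In the arXiv statement of their Theorem 1.2, the factors $e^{\pm i\pi/4}$ are interchanged. This is a misprint: the formula at the end of their proof, in §3.4, agrees with (1).

For the discrete tree, dispersive estimates were proved earlier by Setti [9] and Jamal Eddine [4]. The latter obtains the kernel bound $t^{-3/2}(1+m)^2q^{-m/2}$. Anker, Palmirotta and Sire [2] treat fractional powers of the discrete Laplacian.

For the metric tree, the only proof I know is that of [1]. It integrates by parts, substitutes $w(\lambda)=2\sqrt q\cos\theta$, and applies Olver's stationary phase theorem with explicit error bounds on each band. Most of the work lies in summing these errors. That requires four derivatives of the implicitly defined phases, which are estimated by differentiating the Volterra series for $c$ and $s$. The argument is carried out first at a vertex, then within one edge, then for distinct edges.

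### What is new

The main contribution is a simpler proof of Theorem 1. It rests on two observations.

1. On $I_n$ the spectral density is $\sqrt{4q-w^2}\,B_n$, where $B_n$ is holomorphic and $O(1/n)$ up to distance $\asymp n$ from the band. Cauchy's theorem then gives the two edge terms with error $O((nt)^{-5/2})$, which is summable in $n$.
2. A single contour integral, (5) below, gives this bound for all $x,y$ at once.

So there is no change of variable to $\theta$, no stationary phase theorem, no computation of higher derivatives, no estimate of Chebyshev polynomials, and no separate treatment of the positions of $x$ and $y$. The better remainder comes at no extra cost.

The tools are classical. Turning a Fourier integral into Laplace integrals along vertical lines is the simplest case of steepest descent and Watson's lemma [6]. Lemma 4 is the usual Green identity argument of Floquet theory. Formula (13) is Krein's resolvent formula, used for equilateral graphs by Pankrashkin [7]. We prove all three in the form needed.

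Nothing from [1] is used. Besides elementary complex analysis and the spectral theorem, including Stone's formula, we quote two facts.

* The spectrum of $A$ is $J$ (Kesten [5]).
* The functions $C_z(\xi)$ and $S_z(\xi)$ are jointly continuous, entire in $z$, and real for real $z$. For $z=k^2$ with $|k|\ge1$, uniformly in $\xi\in[0,L]$,
$$C_z(\xi)=\cos k\xi+O\big(|k|^{-1}e^{L|\operatorname{Im}k|}\big),\qquad kS_z(\xi)=\sin k\xi+O\big(|k|^{-1}e^{L|\operatorname{Im}k|}\big).\tag{2}$$
See [8, Chapter 1].

## 2. The integral over one band

Square roots are principal throughout.

**Lemma 3.** *Let $a<b$ and $h,M,\kappa>0$. Let $P$ and $B$ be holomorphic on $U=\{z:\operatorname{dist}(z,[a,b])<2h\}$. Assume that*

* *(i) $P(a)=P(b)=0$, $P>0$ on $(a,b)$, and $P(z)\notin(-\infty,0]$ when $\operatorname{Im}z>0$;*
* *(ii) $|B|\le M$ and $|P|\le\kappa$ on $U$, $\;b-a\le\kappa h$, and $h|P'|\ge1/\kappa$ at $a$ and $b$.*

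*Then for all $t>0$,*
$$\int_a^be^{it\lambda}\sqrt{P}\,B\,d\lambda=\frac{i\sqrt\pi}{2t^{3/2}}\Big[e^{i\pi/4}e^{ita}|P'(a)|^{1/2}B(a)-e^{-i\pi/4}e^{itb}|P'(b)|^{1/2}B(b)\Big]+O\Big(\frac{M}{h^{3/2}t^{5/2}}\Big),$$
*with a constant depending only on $\kappa$.*

*Proof.* Rescaling $\lambda$, $t$ and $B$, we may assume $h=M=1$. By (i), $F=\sqrt P\,B$ is continuous on the rectangle $[a,b]+i[0,1]$ and holomorphic inside it. On the top side $|e^{itz}|=e^{-t}$. Cauchy's theorem therefore gives
$$\int_a^be^{it\lambda}F\,d\lambda=ie^{ita}\int_0^1e^{-t\eta}F(a+i\eta)\,d\eta-ie^{itb}\int_0^1e^{-t\eta}F(b+i\eta)\,d\eta+O(e^{-t}).\tag{3}$$

Let $\beta\in\{a,b\}$ and $0<\eta\le1$. Put $X=P(\beta+i\eta)$ and $Y=i\eta P'(\beta)$. By Cauchy's inequalities, $P'(\beta)=O(1)$, $X-Y=O(\eta^2)$ and $B(\beta+i\eta)=B(\beta)+O(\eta)$. Since $\operatorname{Re}\sqrt X\ge0$ and $\operatorname{Re}\sqrt Y=(\eta|P'(\beta)|/2)^{1/2}$,
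$$|\sqrt X-\sqrt Y|=\frac{|X-Y|}{|\sqrt X+\sqrt Y|}=O(\eta^{3/2}).$$
Hence $F(\beta+i\eta)=\sqrt{iP'(\beta)}\,B(\beta)\,\eta^{1/2}+O(\eta^{3/2})$.

Now $\int_0^\infty e^{-t\eta}\eta^{1/2}d\eta=\frac{\sqrt\pi}2t^{-3/2}$. The part of this integral over $\eta>1$, and the contribution of the $O(\eta^{3/2})$ term, are both bounded by a constant times $\int_0^\infty e^{-t\eta}\eta^{3/2}d\eta=\Gamma(\frac52)t^{-5/2}$. So
$$\int_0^1e^{-t\eta}F(\beta+i\eta)\,d\eta=\frac{\sqrt\pi}{2t^{3/2}}\sqrt{iP'(\beta)}\,B(\beta)+O(t^{-5/2}).$$
Insert this in (3), and use $P'(a)>0>P'(b)$ and $e^{-t}=O(t^{-5/2})$. ∎

## 3. The discrete tree

Put
$$Q_E(\zeta)=q\zeta^2-E\zeta+1,\qquad g_m(\zeta)=\frac{\zeta^{m+1}}{1-\zeta^2}.$$
For $E\in J$ the roots of $Q_E$ are $(E\pm i\sqrt{4q-E^2})/2q$, both of modulus $q^{-1/2}$. For $E\in\mathbb C\setminus J$ exactly one root, $\mu=\mu(E)$, has modulus less than $q^{-1/2}$. Then
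$$(E-A)^{-1}(v,v')=g_{m(v,v')}(\mu).\tag{4}$$
Indeed, the right side is square summable in $v'$. At $\mu$ we have $Eg_0-(q+1)g_1=1$, and $Eg_m=g_{m-1}+qg_{m+1}$ for $m\ge1$. Note that the kernel (4) is bounded by $2$.

Let $\delta=\frac12(r\sqrt q-1)^2$ and $\Omega=\{E\in\mathbb C:\operatorname{dist}(E,J)<\delta\}$. Since $\delta<(\sqrt q-1)^2$, we have $|E|<q+1$ on $\Omega$. On the circle $|\zeta|=r$ we have $|Q_E(\zeta)|\ge q(r-q^{-1/2})^2=2\delta$ for $E\in J$, and hence $|Q_E(\zeta)|\ge\delta$ for $E\in\Omega$. Therefore
$$D_m(E):=\frac1{2\pi i}\oint_{|\zeta|=r}\frac{g_m(\zeta)}{Q_E(\zeta)}\,d\zeta\quad\text{is holomorphic on }\Omega,\text{ and }|D_m|\lesssim r^m\text{ there.}\tag{5}$$

Let $E$ lie in the interior of $J$, with roots $\mu,\bar\mu$. The residue theorem gives
$$D_m(E)=\frac{g_m(\mu)-g_m(\bar\mu)}{q(\mu-\bar\mu)}=\frac{\operatorname{Im}g_m(\mu)}{q\operatorname{Im}\mu}.$$
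Off $J$, the relation $E=q\mu+1/\mu$ shows that $\operatorname{Im}\mu(E)$ and $\operatorname{Im}E$ have opposite signs. So (4) has boundary values on $J$ from both half-planes, and
$$\operatorname{Im}\,(E\pm i0-A)^{-1}(v,v')=\mp\tfrac12\sqrt{4q-E^2}\;D_{m(v,v')}(E)\qquad(E\in J).\tag{6}$$
At $E=\pm2\sqrt q$ both sides of (6) vanish. There $Q_E$ has a double root, and the residue is
$$D_m(\pm2\sqrt q)=\frac{g_m'(\pm q^{-1/2})}q=(\pm1)^m\,q^{-m/2}\,\frac{2+(m+1)(q-1)}{(q-1)^2}.\tag{7}$$

*Proof of Theorem 2.* As the kernel (4) is bounded, Stone's formula and (6) give
$$e^{itA}(v,v')=\frac1{2\pi}\int_Je^{it\lambda}\sqrt{4q-\lambda^2}\,D_m(\lambda)\,d\lambda.$$
Apply Lemma 3 with $P(z)=4q-z^2$, $B=D_m/2\pi$, $h=\delta/2$ and $M\asymp r^m$. With $\tau=2\sqrt q\,t-\pi/4$, the result is
$$e^{itA}(v,v')=\frac{q^{1/4}D_m(2\sqrt q)}{\sqrt\pi\,t^{3/2}}\cdot\frac i2\big[(-1)^me^{-i\tau}-e^{i\tau}\big]+O(r^mt^{-5/2}).$$
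The factor $\frac i2[\cdots]$ equals $\chi_m(t)$, and (7) completes the proof. ∎

## 4. The bands

Since $W$ is symmetric, $S_z(L-\xi)$ solves the same equation as $S_z(\xi)$. Evaluating its Wronskian with $C_z$ at $0$ and at $L$ gives
$$S_z'(L)=c(z).\tag{8}$$

**Lemma 4.** *If $z\notin\mathbb R$, then $s(z)\ne0$ and $w(z)\notin(-q-1,q+1)$. If $\lambda\in\Sigma$, then $s(\lambda)w'(\lambda)<0$.*

*Proof.* Let $E=(q+1)\cos\theta$ with $0<\theta<\pi$, and put $\psi_z(\xi)=S_z(L-\xi)+e^{i\theta}S_z(\xi)$. By (8),
$$\psi_z(0)=s,\qquad\psi_z(L)=e^{i\theta}s,\qquad\psi_z'(0)=e^{i\theta}-c,\qquad\psi_z'(L)=e^{i\theta}(c-e^{-i\theta}).$$
The last two numbers cannot both vanish, so $\psi_z\not\equiv0$. Multiply the equation for $\psi_z$ by $\overline{\psi_z}$, integrate by parts, and take imaginary parts. Since $\alpha|s|^2$ is real,
$$\operatorname{Im}z\;\|\psi_z\|_2^2=-\operatorname{Im}\big[\psi_z'\overline{\psi_z}\big]_0^L=\frac2{q+1}\operatorname{Im}\Big(\overline{s(z)}\,\big(E-w(z)\big)\Big).$$
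For nonreal $z$ the left side is nonzero, which proves the first claim. For the second, take $E=w(\lambda)$ and $z=\lambda+i\eta$, divide by $\eta$, and let $\eta\downarrow0$. This gives $-s(\lambda)w'(\lambda)=\frac{q+1}2\|\psi_\lambda\|_2^2>0$. ∎

**Lemma 5.** *The set $\Sigma$ is a union of intervals $I_n=[a_n,b_n]$ with $a_1<b_1<a_2<\cdots$, each mapped bijectively onto $J$ by $w$. We have $b_n-a_n\lesssim n$, and $|w'|\asymp1/n$ on $I_n$. There is $\varepsilon>0$ such that, for all $n$ and all $z$ in $U_n=\{z:\operatorname{dist}(z,I_n)<2\varepsilon n\}$,*
$$w(z)\in\Omega,\qquad|s(z)|\asymp1/n,\qquad\max_\xi|S_z(\xi)|\lesssim1/n.\tag{9}$$

*Proof.* By (2),
$$w(k^2)=(q+1)\cos kL+O\big(|k|^{-1}e^{L|\operatorname{Im}k|}\big).\tag{10}$$
Cauchy's inequality on the unit disc about a real $k\ge2$ then gives
$$2k\,w'(k^2)=-(q+1)L\sin kL+O(1/k).\tag{11}$$
By (10), $w(\lambda)\to+\infty$ as $\lambda\to-\infty$, so $\Sigma$ is bounded below. The zeros of $4q-w^2$ are isolated, and $w'\ne0$ on $\Sigma$ by Lemma 4. So $\Sigma$ is a locally finite union of disjoint nondegenerate closed intervals, on each of which $w$ is strictly monotone.

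Since $q\ge2$, we can fix $\gamma\in(0,\pi/2)$ with $(q+1)\cos\gamma>2\sqrt q$. Let $j$ be a large integer, and let $kL$ run through $[j\pi,(j+1)\pi]$. Within $\gamma$ of either end, (10) gives $|w(k^2)|>2\sqrt q$, and $w$ has opposite signs at the two ends. In between, $|\sin kL|\ge\sin\gamma$, so $|w'(k^2)|\asymp|s(k^2)|\asymp1/j$ by (11) and (2). Thus we cross exactly one band, and its index $n$ differs from $j$ by a constant.

It follows that $I_n$ lies within $O(n)$ of $(n\pi/L)^2$, and that $|w'|\asymp|s|\asymp1/n$ on $I_n$. For the finitely many remaining bands, these bounds follow from Lemma 4. At the ends of each band $|w|=2\sqrt q$, so $w(I_n)=J$.

Now let $\operatorname{dist}(z,I_n)\le n$. Then $z=k^2$ with $k=n\pi/L+O(1)$. Hence $w(z)$ and $nS_z(\xi)$ are $O(1)$, by (2) for large $n$ and by continuity otherwise. By Cauchy's inequality, $w'$ and $ns'$ are $O(1/n)$ within distance $n/2$ of $I_n$. For $\varepsilon<1/4$, moving a distance less than $2\varepsilon n$ from $I_n$ therefore changes $w$ and $ns$ by $O(\varepsilon)$. A small enough $\varepsilon$ gives (9). ∎

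## 5. The spectral density

Suppose $s(z)\neq0$. For $x\in\mathbf T$ and a vertex $v$, put
$$p_z(x,v)=\frac{S_z(L-d(x,v))}{s(z)}\quad\text{if }d(x,v)<L,\qquad p_z(x,v)=0\quad\text{otherwise}.$$
As a function of $x$, this solves $-\psi''+W\psi=z\psi$ on every edge, equals $1$ at $v$, and vanishes at the other vertices.

Let $\sigma_n$ be the sign of $s$ on $I_n$. For $z\in U_n$ define
$$B_n(z;x,y)=\frac{\sigma_n\,s(z)}{2\pi}\sum_{v,v'}p_z(x,v)\,p_z(y,v')\,D_{m(v,v')}(w(z)).$$
The sum has at most four nonzero terms, and in each of them $m(v,v')\ge d(x,y)/L-2$. By (5) and (9), $B_n$ is holomorphic on $U_n$ and
$$|B_n(z;x,y)|\lesssim n^{-1}r^{d(x,y)/L}\qquad(z\in U_n).\tag{12}$$

**Lemma 6.** *For $\lambda\in I_n$,*
$$\tfrac1\pi\operatorname{Im}G^{\lambda+i0}(x,y)=\sqrt{4q-w(\lambda)^2}\;B_n(\lambda;x,y).$$
*The operator $e^{itH}\mathbf 1_{I_n}(H)$ acts on $L^1\cap L^2$ by the kernel*
$$K_{t,n}(x,y)=\int_{I_n}e^{it\lambda}\sqrt{4q-w(\lambda)^2}\;B_n(\lambda;x,y)\,d\lambda,$$
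*and $\mathbf 1_{ac}(H)=\sum_n\mathbf 1_{I_n}(H)$, with strong convergence.*

*Proof.* Suppose $s(z)\ne0$ and $w(z)\notin J$. By Lemma 4 this includes all nonreal $z$. We solve $(H-z)\phi=f$ for $f\in L^2(\mathbf T)$.

Let $\phi_0$ solve $-\phi_0''+(W-z)\phi_0=f$ on each edge and vanish at all vertices. It is given by the Dirichlet Green function $G_0^z$. This equals $S_z(\xi_1)S_z(L-\xi_2)/s(z)$ for points with coordinates $\xi_1\le\xi_2$ on a common edge, and is zero otherwise. The outgoing derivatives of $\phi_0$ at $v$ therefore sum to
$$\hat f(v)=\int_{\mathbf T} p_z(y,v)f(y)\,dy,$$
and $\hat f\in\ell^2$.

For $u\in\ell^2$ put $\phi=\phi_0+\sum_vu(v)\,p_z(\cdot,v)$. By (8), the vertex condition for $\phi$ reads
$$\hat f+\frac{Au-(q+1)c\,u}{s}=\alpha u,\qquad\text{that is,}\qquad(w-A)u=s\hat f.$$
This is solvable because $w\notin J$. So $H-z$ is onto, and hence invertible, since $H$ is self-adjoint. Its inverse has the kernel
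$$G^z(x,y)=G_0^z(x,y)+s(z)\sum_{v,v'}p_z(x,v)\,p_z(y,v')\,(w(z)-A)^{-1}(v,v').\tag{13}$$
In particular, the spectrum of $H$ outside $\Sigma$ lies in the countable set $\{s=0\}$, so it has no absolutely continuous part.

Now let $z=\lambda+i\eta$ with $\lambda\in I_n$ and $0<\eta\le\varepsilon$. The kernel (13) is symmetric in $x,y$ and bounded uniformly in $\lambda,\eta,x,y$. As $\eta\downarrow0$, the quantities $G_0^z$, $s(z)$ and $p_z$ have real limits. For small $\eta$, the sign of $\operatorname{Im}w(z)$ is that of $w'(\lambda)$, which is $-\sigma_n$ by Lemma 4. So (6) gives the first assertion.

The uniform bound on $G^z$ excludes eigenvalues in $I_n$. It also allows dominated convergence in Stone's formula, tested against functions in $L^1\cap L^2$. Thus $H$ is absolutely continuous on $I_n$, with spectral density kernel $\frac1\pi\operatorname{Im}G^{\lambda+i0}$. The remaining assertions follow. ∎

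## 6. Proof of Theorem 1

Apply Lemma 3 to $K_{t,n}(x,y)$ with
$$P=4q-w^2,\qquad B=B_n(\,\cdot\,;x,y),\qquad h=\varepsilon n,\qquad M\asymp n^{-1}r^{d(x,y)/L}.$$
By Lemma 5, $P$ vanishes at $a_n$ and $b_n$ and is positive between them. If $z\in U_n$ and $P(z)\in(-\infty,0]$, then $w(z)$ is real. Also $|w(z)|<q+1$, because $w(z)\in\Omega$. So $z$ is real by Lemma 4, and (i) holds.

At $a_n$ and $b_n$ we have $|P'|=4\sqrt q\,|w'|\asymp1/n$. By Lemma 5 and (12), condition (ii) therefore holds with $\kappa$ independent of $n,x,y$.

To identify the main term, let $\beta\in\{a_n,b_n\}$. By Lemma 6 and (7),
$$\Phi(\beta,x,y)=\frac{B_n(\beta;x,y)}{B_n(\beta;o,o)},\qquad B_n(\beta;o,o)=\frac{|s(\beta)|}{2\pi}\cdot\frac{q+1}{(q-1)^2}.$$
Hence
$$|P'(\beta)|^{1/2}B_n(\beta;x,y)=\frac{q^{1/4}(q+1)}{\pi(q-1)^2}\,\Theta(\beta,x,y).$$
By (12), this is $O(n^{-3/2}r^{d(x,y)/L})$.

Lemma 3 now says that $K_{t,n}(x,y)$ equals the $n$-th term of (1), including the prefactor, up to an error
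$$O\big(Mh^{-3/2}t^{-5/2}\big)=O\big((nt)^{-5/2}\,r^{d(x,y)/L}\big).$$
Both the main terms and the errors are summable in $n$. So for each $t>0$ the series $K_t=\sum_nK_{t,n}$ converges uniformly in $x,y$ and satisfies (1).

Finally, let $f\in L^1\cap L^2$. The partial sums of $\sum_ne^{itH}\mathbf 1_{I_n}(H)f$ converge in $L^2$ to $e^{itH}\mathbf 1_{ac}(H)f$, and uniformly to $\int K_t(\cdot,y)f(y)\,dy$. So $K_t$ is the required kernel. The dispersive estimate follows from $\sup_{x,y}|K_t(x,y)|\lesssim t^{-3/2}$ for $t\ge1$. ∎

**Remark (sharpness).** The series in (1) converges absolutely and has distinct frequencies. So the mean of $e^{-ita_1}t^{3/2}K_t(o,o)$ over $1\le t\le T$ tends, as $T\to\infty$, to a nonzero multiple of $\Theta(a_1,o,o)=|w'(a_1)|^{1/2}|s(a_1)|$. This number is nonzero by Lemma 4, so the exponent $3/2$ cannot be improved.
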